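\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\abs}[1]{|#1|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[Homomorphisms and extensions between Specht modules]{Homomorphisms and Extensions between Specht Modules in Rouquier Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a field of odd characteristic $p$. We compute $\dim\Ext^i_{F\Sigma_n}(S^\mu,S^\lambda)$ for all $i\geq0$ and all Specht modules in a Rouquier block of weight $w<p$, and do the same for Weyl modules. The formula holds more generally for quotient separated partitions in any block of weight less than $p$. In a Rouquier block every homomorphism space between Weyl modules has the dimension of the corresponding decomposition number, and the largest of these dimensions is $2^{w-o(w)}$. In arbitrary weight the formula for $\Hom$ is a lower bound, and we give a condition under which it is exact.
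\end{abstract}

\maketitle

\section{Introduction}

There is no known formula for the dimension of the space of homomorphisms between two Specht modules of the symmetric group $\Sigma_n$, or between two Weyl modules of the Schur algebra. Complete answers exist in small rank. Parker treated all extensions between Weyl modules for $SL_2$ \cite{Parker}. Homomorphisms for $GL_3$ were classified by Cox and Parker in odd characteristic \cite{CP} and by Maliakas and Stergiopoulou in characteristic two \cite{MS}, and these spaces have dimension at most one. Dodge found the first larger homomorphism spaces in odd characteristic \cite{Dodge}. His examples lie in Rouquier blocks and have dimension $k$ in weight $k(k+1)/2+1<p$. Lyle then showed that the dimensions are unbounded for each fixed $p$ \cite{Lyle}. Her proof gives lower bounds, and she noted that for small $p$ no space of dimension exactly three was known.

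These results on large spaces concern particular families of pairs. In this paper we treat every pair in a Rouquier block of weight $w<p$, in every cohomological degree. Theorem \ref{main} gives the Poincar\'e series of $\Ext^*(S^\mu,S^\lambda)$ as a coefficient of an explicit symmetric function, and it also covers quotient separated pairs in all other blocks of that weight. Theorem \ref{hom} gives the dimension of $\Hom$ as a sum of products of Littlewood--Richardson coefficients, and says what remains true when $w\geq p$. Theorem \ref{growth} finds the growth rate of the largest space. This falls short of a solution of the general problem. We have no formula for partitions that are not quotient separated, and when $w\geq p$ we obtain only the partial result on $\Hom$.

The main input is the description of Rouquier blocks by Chuang and Kessar \cite{CK} and by Chuang and Tan \cite{CT}. Lemma \ref{lift} extends the argument that Dodge used for his examples. The passage from a block of weight one to its wreath product is the classical K\"unneth argument; see \cite{CTw} for modules over wreath products and their $\Ext^1$-quivers. Quotient separated partitions go back to James and Mathas \cite{JM}, and the method of Section \ref{sep} is that of Scopes \cite{Scopes}, applied to one pair of modules at a time.

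\section{Preliminaries}

Throughout, $F$ is a field of odd characteristic $p$. For a partition $\lambda$ of $n$ let $\lambda'$ be its conjugate, let $S^\lambda$ be the Specht module of $F\Sigma_n$, and put $S(\lambda)=(S^\lambda)^*$. Let $S_n=S_F(n,n)$ be the Schur algebra. It has Weyl modules $\Delta(\lambda)$, simple modules $L(\lambda)$ and projective covers $P(\lambda)$. The Schur functor sends $\Delta(\lambda)$ to $S(\lambda)$. It sends $L(\lambda)$ to a simple module $D(\lambda)$ if $\lambda$ is $p$-restricted, and to zero otherwise \cite{Green}. By duality,
\begin{equation}\label{dual}
\Ext^i_{F\Sigma_n}(S(\lambda),S(\mu))\cong\Ext^i_{F\Sigma_n}(S^\mu,S^\lambda).
\end{equation}
Since $p$ is odd, a theorem of Carter and Lusztig \cite[3.7]{CL} gives
\begin{equation}\label{CL}
\Hom_{S_n}(\Delta(\lambda),\Delta(\mu))\cong\Hom_{F\Sigma_n}(S^\mu,S^\lambda).
\end{equation}

We display $\lambda$ on an abacus with beads in positions $\lambda_i-i$, for $i\geq1$. The runners are the residue classes modulo $p$. Let $\kappa$ be the $p$-core of $\lambda$, and let
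\[
q_0<q_1<\dots<q_{p-1}
\]
be the first empty positions on the $p$ runners of $\kappa$. We call the runner containing $q_j$ \emph{runner $j$}, and write $\lambda^j$ for the partition that $\lambda$ displays on it. Then $\bar\lambda=(\lambda^0,\dots,\lambda^{p-1})$ is the $p$-quotient of $\lambda$, and $w=\sum_j\abs{\lambda^j}$ is its weight. Let $\Lambda(\kappa,w)$ be the set of partitions with core $\kappa$ and weight $w$. It labels the Specht modules of one block.

We say that $\lambda$ is \emph{quotient separated} if, whenever $a<b$, every bead on runner $a$ precedes every empty position on runner $b$.

The Rouquier core $\rho$ for weight $w$ is the core that can be drawn with $w+j(w-1)$ beads on the $j$th runner from the left. Its block is the Rouquier block $B_w$. Every $\lambda\in\Lambda(\rho,w)$ is quotient separated, because for $a<b$ the first part of $\lambda^a$ and the number of parts of $\lambda^b$ add up to at most $w$. Such a $\lambda$ is $p$-restricted exactly when $\lambda^{p-1}=\varnothing$.

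Write $c(\nu;\alpha,\beta)$ for the Littlewood--Richardson coefficient. For $\lambda,\mu\in\Lambda(\kappa,w)$ define
\begin{equation}\label{d}
d(\mu,\lambda)=\sum\ \prod_{j=0}^{p-1}c(\mu^j;\alpha^j,\beta^j)\,c(\lambda^j;\beta^j,(\alpha^{j+1})'),
\end{equation}
where the sum is over all partitions $\alpha^1,\dots,\alpha^{p-1},\beta^0,\dots,\beta^{p-1}$, and $\alpha^0=\alpha^p=\varnothing$. Put $\delta(\lambda)=\sum_j j\abs{\lambda^j}$. A nonzero term of \eqref{d} has $\sum_j\abs{\alpha^j}=\delta(\mu)-\delta(\lambda)$. Hence
\begin{equation}\label{strict}
d(\mu,\lambda)\neq0\ \text{ and }\ \lambda\neq\mu\quad\Longrightarrow\quad\delta(\lambda)<\delta(\mu),
\end{equation}
and $d(\lambda,\lambda)=1$.

Finally, we use symmetric functions in $p$ sets of variables $X_0,\dots,X_{p-1}$. Let $\psi_r(X_j)$ be the $r$th power sum in $X_j$, and let $s_\lambda=\prod_j s_{\lambda^j}(X_j)$. The $s_\lambda$ are orthonormal for the Hall inner product $\langle\ ,\ \rangle$. Consider the substitution
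\begin{equation}\label{Phi}
\psi_r(X_j)\longmapsto\sum_{i\geq0}t^{ri}\Bigl(\psi_r(X_{j-i})+(-1)^{r-1}\psi_r(X_{j-i-1})\Bigr).
\end{equation}
It defines two ring homomorphisms, with values in power series in $t$, according to how the subscripts are read:
\begin{enumerate}
\item For $\Phi_S$, set $\psi_r(X_m)=0$ when $m<0$.
\item For $\Phi_\Sigma$, read $m$ modulo $2p-2$, and set $\psi_r(X_m)=0$ when $p\leq m\leq2p-3$.
\end{enumerate}
At $t=0$ both become the same map $\Phi_0$. It sends $s_\nu(X_0)$ to itself, and for $j\geq1$ it sends $s_\nu(X_j)$ to $\sum_{\alpha,\beta}c(\nu;\alpha,\beta)s_\beta(X_j)s_{\alpha'}(X_{j-1})$. Therefore
\begin{equation}\label{dPhi}
d(\mu,\lambda)=\langle\Phi_0(s_\mu),s_\lambda\rangle .
\end{equation}

\section{Radical Filtrations}

We need the following description of Weyl modules in two settings.

\begin{theorem}\label{filt}
Let $A$ be one of the following algebras:
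\begin{enumerate}
\item the Schur algebra $S_n$, with $w<p$;
\item the $q$-Schur algebra over $\mathbb C$ at $q=e^{-2\pi i/p}$, with $w$ arbitrary.
\end{enumerate}
For $\lambda,\mu\in\Lambda(\rho,w)$ we have $[\Delta(\mu):L(\lambda)]=d(\mu,\lambda)$. Moreover $\Delta(\mu)$ has a filtration by submodules $\Delta(\mu)=J^0\supseteq J^1\supseteq\cdots$ in which every composition factor $L(\lambda)$ of $J^s/J^{s+1}$ has $\delta(\lambda)=\delta(\mu)-s$.
\end{theorem}

In case (1) this is \cite[6.1]{CT}, and the filtration is the radical series. In case (2) the filtration is the Jantzen filtration. Shan proved that its layers are counted by the canonical basis of the Fock space \cite{Shan}. Leclerc and Miyachi computed that basis in Rouquier blocks \cite{LM}, and the relevant coefficient is the monomial $d(\mu,\lambda)v^{\delta(\mu)-\delta(\lambda)}$.

Each simple module thus occurs in a single layer, and this forces all of its copies to come from homomorphisms.

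\begin{lemma}\label{lift}
In both cases of Theorem \ref{filt}, every homomorphism $P(\lambda)\to\Delta(\mu)$ factors through $\Delta(\lambda)$. Consequently
\[
\dim\Hom_A(\Delta(\lambda),\Delta(\mu))=d(\mu,\lambda).
\]
\end{lemma}

\begin{proof}
Let $\phi\colon P(\lambda)\to\Delta(\mu)$ be nonzero, and put $s=\delta(\mu)-\delta(\lambda)\geq0$. The module $\Delta(\mu)/J^s$ has no composition factor $L(\lambda)$, so the image of $\phi$ lies in $J^s$.

Let $Q$ be the kernel of $P(\lambda)\to\Delta(\lambda)$. By Brauer--Humphreys reciprocity, $Q$ is filtered by Weyl modules $\Delta(\nu)$ with $\nu\neq\lambda$ and $d(\nu,\lambda)\neq0$. By \eqref{strict}, each of these has $\delta(\nu)>\delta(\lambda)$. Every composition factor $L(\sigma)$ of $J^s$ has $\delta(\sigma)\leq\delta(\lambda)$. Since $\Delta(\nu)$ has simple head $L(\nu)$, we get $\Hom_A(\Delta(\nu),J^s)=0$. Hence $\Hom_A(Q,J^s)=0$, and $\phi$ vanishes on $Q$.

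The last statement follows because $\Hom_A(P(\lambda),\Delta(\mu))$ has dimension $[\Delta(\mu):L(\lambda)]$.
\end{proof}

\section{Wreath Products}

In this section $w<p$. For a finite dimensional $F$-algebra $R$ write $R(w)=R^{\otimes w}\rtimes\Sigma_w$. Fix finite dimensional $R$-modules $M_0,\dots,M_{p-1}$. Given a $p$-tuple of partitions $\alpha=(\alpha^0,\dots,\alpha^{p-1})$ with sizes $w_j$ adding up to $w$, define
\[
M(\alpha)=\Ind_{R(w_0)\otimes\dots\otimes R(w_{p-1})}^{R(w)}\ \bigotimes_{j=0}^{p-1}\bigl(M_j^{\otimes w_j}\otimes S^{\alpha^j}\bigr).
\]
For a partition $\lambda$ of weight $w$, let $\tilde\lambda$ be the tuple obtained from $\bar\lambda$ by conjugating $\lambda^j$ for every odd $j$.

Let $\Delta_j$ be the Weyl module for $S_p$ labelled by the hook $(j+1,1^{p-1-j})$, for $0\leq j\leq p-1$, and let $T_j$ be its image under the Schur functor. These modules lie in blocks of weight one, which we call $A_1\subseteq S_p$ and $C_1\subseteq F\Sigma_p$.

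\begin{theorem}[{\cite{CK}, \cite[Sections 4 and 5]{CT}}]\label{morita}
Let $w<p$.
\begin{enumerate}
\item The block $B_w$ is Morita equivalent to $C_1(w)$, and $S(\lambda)$ corresponds to the module $M(\tilde\lambda)$ formed from $M_j=T_j$.
\item The block of $S_n$ labelled by $\Lambda(\rho,w)$ is Morita equivalent to $A_1(w)$, and $\Delta(\lambda)$ corresponds to the module $M(\tilde\lambda)$ formed from $M_j=\Delta_j$.
\end{enumerate}
\end{theorem}

Conjugating the even components instead of the odd ones amounts to tensoring with the sign representation of $\Sigma_w$, so that choice has no effect below.

\begin{lemma}\label{kunneth}
Let $e^m_{ij}=\dim\Ext^m_R(M_i,M_j)$, and let $\Psi$ be the ring homomorphism with
\[
\Psi(\psi_r(X_j))=\sum_{i,m}(-1)^{(r-1)(m+i+j)}\,e^m_{ij}\,t^{rm}\,\psi_r(X_i).
\]
Then $\sum_m\dim\Ext^m_{R(w)}(M(\tilde\lambda),M(\tilde\mu))\,t^m=\langle\Psi(s_\mu),s_\lambda\rangle$.
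\end{lemma}

\begin{proof}
Let $M,N$ be finite dimensional $R$-modules and let $P$ be a resolution of $M$ by finitely generated projectives. Let $\Sigma_w$ act on $P^{\otimes w}$ with the usual signs. As $w!$ is invertible in $F$, this is a projective resolution of $M^{\otimes w}$ over $R(w)$. Taking $\Sigma_w$-invariants is exact, so the K\"unneth formula gives
\begin{equation}\label{sym}
\Ext^*_{R(w)}(M^{\otimes w},N^{\otimes w})\cong\bigl(\Ext^*_R(M,N)^{\otimes w}\bigr)^{\Sigma_w}.
\end{equation}
The right side is the degree $w$ part of the tensor product of the symmetric algebra on the even classes and the exterior algebra on the odd classes.

Take $M=\bigoplus_j M_j\otimes V_j$ and $N=\bigoplus_j M_j\otimes W_j$, where the $V_j$ and $W_j$ are vector spaces of dimension $w$. By Schur--Weyl duality, which is semisimple since $w<p$,
\[
M^{\otimes w}\cong\bigoplus_\alpha M(\alpha)\otimes\bigotimes_j\mathbb S_{\alpha^j}(V_j),
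\]
where $\mathbb S$ denotes a Schur functor, and similarly for $N^{\otimes w}$. The isomorphism \eqref{sym} respects the diagonal tori of the $GL(V_j)$ and $GL(W_j)$. Record the weights of $V_j^*$ by variables $X_j$ and those of $W_j$ by variables $Y_j$. Comparing characters shows that
\[
\sum_{\alpha,\beta,m}\dim\Ext^m_{R(w)}(M(\alpha),M(\beta))\,t^m\prod_j s_{\alpha^j}(X_j)s_{\beta^j}(Y_j)
\]
is the part of degree $w$ in the $Y$ variables of
\[
\exp\Bigl(\sum_{r\geq1}\frac1r\sum_{i,j,m}(-1)^{(r-1)m}e^m_{ij}\,t^{rm}\,\psi_r(X_i)\psi_r(Y_j)\Bigr).
\]
Each set has $w$ variables, which is enough for this to be an identity of symmetric functions.

Now apply the involution $\omega$ to each $X_i$ and $Y_j$ with odd subscript. It conjugates the labels of Schur functions and multiplies $\psi_r$ by $(-1)^{r-1}$. The exponential becomes
\[
\exp\Bigl(\sum_{r,j}\frac1r\,\Psi(\psi_r(X_j))\,\psi_r(Y_j)\Bigr).
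\]
By the Cauchy identity this is $\sum_\beta\Psi\bigl(\prod_j s_{\beta^j}(X_j)\bigr)\prod_j s_{\beta^j}(Y_j)$, and the lemma follows.
\end{proof}

It remains to find the numbers $e^m_{ij}$ in weight one.

\begin{lemma}\label{one}
Let $0\leq i,j\leq p-1$ and $m\geq0$.
\begin{enumerate}
\item $\Ext^m_{A_1}(\Delta_i,\Delta_j)$ is one-dimensional if $i=j-m$ or $i=j-m-1$, and is zero otherwise.
\item $\Ext^m_{C_1}(T_i,T_j)$ is one-dimensional if $i\equiv j-m$ or $i\equiv j-m-1\pmod{2p-2}$, and is zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $L_j$ be the head of $\Delta_j$ and $P_j$ its projective cover. We have $\Delta_0=L_0$, and for $j\geq1$ the radical of $\Delta_j$ is $L_{j-1}$. By reciprocity there are exact sequences $0\to\Delta_{j+1}\to P_j\to\Delta_j\to0$, where $\Delta_p=0$. So $\Delta_i$ has a projective resolution with $P_{i+m}$ in degree $m$.

The space $\Hom(P_{i+m},\Delta_j)$ is one-dimensional if $i+m$ is $j$ or $j-1$, and is zero otherwise. A map $P_{j-1}\to\Delta_j$ has image in $L_{j-1}$, so its composite with $P_j\to P_{j-1}$ is zero. All differentials therefore vanish.

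(2) The algebra $C_1$ is the Brauer tree algebra of a line, with simple modules $D_0,\dots,D_{p-2}$. Here $T_0=D_0$ and $T_{p-1}=D_{p-2}$. Every other $T_j$ is uniserial with head $D_j$ and socle $D_{j-1}$. It follows that $\Hom(T_i,T_j)$ is one-dimensional for $j-i\in\{0,1\}$ and zero otherwise. Since $p\geq3$, this is the claim for $m=0$.

Let $\Omega$ be the Heller operator. Walking around the tree gives
\[
\Omega^kT_0\cong T_k,\qquad\Omega^{p-1+k}T_0\cong T_{p-1-k}^*\qquad(0\leq k\leq p-1).
\]
So $T_0$ has period $2p-2$, and $\Omega^kT_0$ has $D_0$ in its head exactly when $k\equiv0$ or $-1\pmod{2p-2}$. The Tate group $\widehat{\Ext}{}^k(T_0,T_0)$ is thus one-dimensional for these $k$ and zero for all others. For $m\geq1$ we have
\[
\Ext^m(T_i,T_j)\cong\widehat{\Ext}{}^m(\Omega^iT_0,\Omega^jT_0)\cong\widehat{\Ext}{}^{m+i-j}(T_0,T_0),
\]
which completes the proof.
\end{proof}

\section{Quotient Separated Partitions}\label{sep}

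We next show that the extension groups between quotient separated partitions depend only on the quotients. The weight is arbitrary in this section.

Suppose that $a<b$ and $q_b\equiv q_a-1\pmod p$. Let $\kappa^+$ be the core obtained from $\kappa$ by replacing $q_a,q_b$ with $q_a-1,q_b+1$. The $q_j$ are distinct modulo $p$, so they are still in increasing order. For $\lambda\in\Lambda(\kappa,w)$, let $\lambda^+$ be obtained by exchanging the contents of positions $x$ and $x+1$ for every $x$ on runner $b$. Then $\lambda^+$ lies in $\Lambda(\kappa^+,w)$ and has the same quotient as $\lambda$.

\begin{lemma}\label{step}
If $\lambda,\mu\in\Lambda(\kappa,w)$ are quotient separated, then so are $\lambda^+$ and $\mu^+$. For all $m$,
\begin{align*}
\dim\Ext^m(\Delta(\lambda),\Delta(\mu))&=\dim\Ext^m(\Delta(\lambda^+),\Delta(\mu^+)),\\
\dim\Ext^m(S(\lambda),S(\mu))&=\dim\Ext^m(S(\lambda^+),S(\mu^+)).
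\end{align*}
\end{lemma}

\begin{proof}
The exchange reverses the order of two positions only when they form a pair $x,x+1$ as above. Afterwards the position on runner $a$ is the earlier one. Hence $\lambda^+$ and $\mu^+$ are quotient separated.

Let $i$ be the residue of the node added when a bead moves from such an $x$ to $x+1$. A removable $i$-node of $\lambda$ would be a bead on runner $a$ that follows an empty position on runner $b$, so there is none. Therefore $\lambda$ has exactly $h=(q_b+1-q_a)/p$ addable $i$-nodes, and adding all of them gives $\lambda^+$. In the same way, $\mu^+$ has exactly $h$ removable $i$-nodes, and removing all of them gives $\mu$.

Let $f_i$ and $e_i$ be the $i$-induction and $i$-restriction functors on modules for Schur algebras \cite{HY}. They are exact and $f_i$ is left adjoint to $e_i$. They send a Weyl module to a module filtered by the Weyl modules obtained by adding, respectively removing, one $i$-node. The Schur functor takes them to $i$-induction and $i$-restriction for symmetric groups. Weyl modules have no self-extensions, so
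\[
f_i^h\Delta(\lambda)\cong\Delta(\lambda^+)^{\oplus h!},\qquad e_i^h\Delta(\mu^+)\cong\Delta(\mu)^{\oplus h!}.
\]
Applying the Schur functor gives the same isomorphisms with $S$ in place of $\Delta$. The lemma now follows from $\Ext^m(f_i^hU,V)\cong\Ext^m(U,e_i^hV)$.
\end{proof}

\begin{corollary}\label{move}
Let $\lambda,\mu\in\Lambda(\kappa,w)$ be quotient separated, and let $\hat\lambda,\hat\mu\in\Lambda(\rho,w)$ have the same quotients as $\lambda,\mu$. The extension groups between the Weyl modules, and between the Specht modules, have the same dimensions for the pair $\lambda,\mu$ as for the pair $\hat\lambda,\hat\mu$.
\end{corollary}

\begin{proof}
We use the standard bijection between $p$-cores and the alcoves in the chamber $x_0<\dots<x_{p-1}$ cut out by the hyperplanes $x_b-x_a\in\mathbb Z$. The core $\kappa$ corresponds to the alcove containing $(q_0,\dots,q_{p-1})/p$. The steps $\kappa\mapsto\kappa^+$ are exactly the crossings of a single wall $x_b-x_a=h$, with $a<b$, in the direction of increasing $x_b-x_a$.

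Choose a core $\kappa^\ast$ for which all differences $q_b-q_a$, $a<b$, exceed those of both $\kappa$ and $\rho$. A generic line segment from the alcove of $\kappa$, or of $\rho$, to that of $\kappa^\ast$ crosses walls one at a time and only in the increasing direction. By Lemma \ref{step}, both pairs have the same extension dimensions as the pair with these quotients in $\Lambda(\kappa^\ast,w)$.
\end{proof}

\section{Specht Module Homomorphisms and Extensions}

We can now prove the main results.

\begin{theorem}\label{main}
Let $\lambda,\mu$ be quotient separated partitions of $n$ with the same $p$-core and with weight $w<p$. For example, they may be any two partitions in $\Lambda(\rho,w)$. Then
\begin{align*}
\sum_{i\geq0}\dim\Ext^i_{F\Sigma_n}(S^\mu,S^\lambda)\,t^i&=\langle\Phi_\Sigma(s_\mu),s_\lambda\rangle,\\
\sum_{i\geq0}\dim\Ext^i_{S_n}(\Delta(\lambda),\Delta(\mu))\,t^i&=\langle\Phi_S(s_\mu),s_\lambda\rangle .
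\end{align*}
\end{theorem}

\begin{proof}
By Corollary \ref{move} we may assume that $\lambda,\mu\in\Lambda(\rho,w)$. By \eqref{dual} and Theorem \ref{morita}, both series are computed by Lemma \ref{kunneth}, with the numbers $e^m_{ij}$ of Lemma \ref{one}. A class with $i\equiv j-m$ has $m+i+j$ even and contributes $t^{rm}\psi_r(X_{j-m})$ to $\Psi(\psi_r(X_j))$. A class with $i\equiv j-m-1$ has $m+i+j$ odd and contributes $(-1)^{r-1}t^{rm}\psi_r(X_{j-m-1})$. So $\Psi$ is the substitution \eqref{Phi}, and it equals $\Phi_\Sigma$ in the first case and $\Phi_S$ in the second.
\end{proof}

For homomorphisms we can say something in every weight.

\begin{theorem}\label{hom}
Let $\lambda,\mu$ be quotient separated partitions of $n$ with the same $p$-core and any weight $w$. Then
\[
\dim\Hom_{F\Sigma_n}(S^\mu,S^\lambda)=\dim\Hom_{S_n}(\Delta(\lambda),\Delta(\mu))\geq d(\mu,\lambda).
\]
Equality holds if $w<p$. It also holds if $\lambda^{p-1}=\varnothing$ and every $\lambda^j$ is a $p$-core.
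\end{theorem}

\begin{proof}
The first equality is \eqref{CL}. By Corollary \ref{move} we may assume that $\lambda,\mu\in\Lambda(\rho,w)$. The case $w<p$ is then Lemma \ref{lift}.

The $q$-Schur algebra and its Weyl modules are free over $\mathbb Z[q,q^{-1}]$. So over any field the homomorphisms $\Delta(\lambda)\to\Delta(\mu)$ are the solutions of one system of linear equations with coefficients in this ring. Let $\zeta=e^{-2\pi i/p}$. By Lemma \ref{lift}, the solution space at $q=\zeta$ has dimension $d(\mu,\lambda)$. The ring homomorphism $\mathbb Z[\zeta]\to F$ with $\zeta\mapsto1$ cannot increase the rank of the system. This proves the inequality.

For the last statement, the dimension is at most $[\Delta(\mu):L(\lambda)]$. This equals $[S(\mu):D(\lambda)]$, since $\lambda$ is $p$-restricted. Turner's formula \cite[Corollary 134]{Turner}, written in our labelling, has the form
\[
[S(\mu):D(\lambda)]=\sum_\nu d(\mu,\nu)\prod_j a(\nu^j,\lambda^j).
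\]
Here $\abs{\nu^j}=\abs{\lambda^j}$ for all $j$, and $a(\nu^j,\lambda^j)$ is a decomposition number of the Schur algebra of degree $\abs{\lambda^j}$. A $p$-core is alone in its block of that algebra, so only $\nu=\lambda$ contributes. The sum is then $d(\mu,\lambda)$.
\end{proof}

\section{Large Dimensions}

We first return to the examples of \cite{Dodge}. Let $\tau$ be a partition with $k$ removable nodes, and take
\begin{equation}\label{ex}
\bar\mu=((1),\tau',\varnothing,\dots,\varnothing),\qquad\bar\lambda=(\tau,(1),\varnothing,\dots,\varnothing).
\end{equation}
A nonzero term of \eqref{d} has $\beta^0=\beta^1=(1)$, and $\alpha^1$ is $\tau'$ with one node removed. So $d(\mu,\lambda)=k$. The partition $(k(p-1),(k-1)(p-1),\dots,p-1)$ is a $p$-core with $k$ removable nodes, and Theorem \ref{hom} gives the following.

\begin{corollary}
For each odd prime $p$, every positive integer is the exact dimension of a homomorphism space between Specht modules in characteristic $p$.
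\end{corollary}

Dodge's own choice is $\tau=(k,k-1,\dots,1)$ with $w=\abs\tau+1<p$. Suppose $k\geq2$. The coefficient of $t$ in either series of Theorem \ref{main} is then the squared norm of the skew Schur function obtained from $s_\tau$ by removing one node twice. Two nodes can be removed from the staircase in $\binom k2$ ways, each in two orders. Hence
\[
\dim\Ext^1_{F\Sigma_n}(S^\mu,S^\lambda)=2k(k-1).
\]

Much larger homomorphism spaces occur in the same blocks.

\begin{theorem}\label{growth}
Let $H(p,w)$ be the largest dimension of a homomorphism space between Specht modules of $B_w$, and put $\theta_k=2\cos\frac{\pi}{2k+1}$. For all $w$,
\[
H(p,w)\geq\theta_p^{\,w}\exp\bigl(-\pi\sqrt{2pw/3}\,\bigr).
\]
If $w<p$ then, with an absolute implied constant,
\[
2^{\,w-O(w^{3/5})}\leq H(p,w)\leq\theta_p^{\,w}<2^w .
\]
\end{theorem}

\begin{proof}
Fix $k\leq p$. The map $\Phi_0$ preserves the space of real symmetric functions of degree $w$ in $X_0,\dots,X_{k-1}$. By \eqref{dPhi}, its matrix in the orthonormal basis $s_\lambda$ has entries $d(\mu,\lambda)$. We compute its operator norm.

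Let $U_r$ be the span of $\psi_r(X_0),\dots,\psi_r(X_{k-1})$. Our space is the orthogonal sum of the spaces $\bigotimes_r\operatorname{Sym}^{m_r}U_r$ with $\sum_r rm_r=w$. On $U_r$ the map $\Phi_0$ acts as $I+(-1)^{r-1}N$, where $N$ is a nilpotent Jordan block of size $k$. The matrices $I\pm N$ are conjugate by a diagonal matrix of signs. Their singular values are the positive eigenvalues of the path on $2k$ vertices, so both have norm $\theta_k\geq1$. Thus $\Phi_0$ has norm $\theta_k^{\sum m_r}$ on the summand indexed by $(m_r)$, and norm $\theta_k^{\,w}$ on the whole space.

Let $m$ be the number of $k$-tuples of partitions of total size $w$. For every $s>0$,
\[
m\leq e^{sw}\prod_{r\geq1}(1-e^{-rs})^{-k}\leq\exp\Bigl(sw+\frac{k\pi^2}{6s}\Bigr).
\]
Hence $m\leq\exp(\pi\sqrt{2kw/3})$. The largest entry of an $m\times m$ matrix of norm $\theta_k^{\,w}$ has absolute value between $\theta_k^{\,w}/m$ and $\theta_k^{\,w}$.

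With $k=p$, Theorem \ref{hom} now gives the first inequality and the upper bound. When $w<p$ we may also take $k=\lceil w^{1/5}\rceil$. Since $\theta_k=2\exp(-O(k^{-2}))$, this gives the remaining lower bound.
\end{proof}

Higher extension groups can be larger still. Suppose $p>2w$. Put the partition $(1)$ on runners $0,\dots,w-1$ for $\lambda$, and on runners $w,\dots,2w-1$ for $\mu$. Each bijection between these two sets of runners contributes the same term to $\langle\Phi_S(s_\mu),s_\lambda\rangle$, and
\[
\sum_i\dim\Ext^i_{S_n}(\Delta(\lambda),\Delta(\mu))\,t^i=w!\,(1+t)^w\,t^{w(w-1)}.
\]
So extension groups between Weyl modules admit no bound that is exponential in the weight and independent of $p$. For homomorphisms we do not know whether such a bound holds outside the quotient separated case.

\begin{problem}
Is there a constant $C$ such that $\dim\Hom_{F\Sigma_n}(S^\mu,S^\lambda)\leq C^w$ for all odd $p$ and all $\lambda,\mu$ of weight $w$? Can one take $C=2$ when $w<p$?
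\end{problem}

Finally, quotient separated partitions give far smaller examples than the Rouquier core does. Take $\tau=(k,k-1,\dots,1)$ in \eqref{ex}, with $k\geq2$ and $w<p$. Use a core whose runners, from left to right, carry $b,\ b+k,\ b+2k-1,\dots,b+2k-1$ beads, with $b\geq k$. Both partitions are then quotient separated. The core has fewer than $3k$ empty positions before its last bead, and each is followed by fewer than $2kp$ beads, so it has fewer than $6pk^2$ nodes. We obtain a homomorphism space of dimension $k$ with $n<8pk^2$. For the least admissible prime this is $O(k^4)$, compared with $O(k^{12})$ in \cite{Dodge}.

\end{document}
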